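# Resonant transport of fermions through spectral walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the slow collision of a kink-fermion bound state with a spectral wall in the supersymmetric BPS-impurity model, including the back-reaction. We prove that, as the velocity $v$ tends to zero, the field equations reduce to an integrable system in which the shape mode is resonant with three fermion levels. This gives the boundary between reflection and passage in closed form and reproduces, with no free parameter, both critical values found numerically by Campos et al. The resonance also changes the fate of the fermion. If the kink wobbles, an explicit fraction of an excited fermion, which stays finite as $v\to0$, drops into the zero mode and is carried through the wall.

## I. Introduction

Internal modes store and release energy during soliton collisions, and they are responsible for the resonance windows of kink-antikink scattering [1]. Their effect is easiest to isolate for BPS solitons, which feel no static force. Slow unexcited BPS solitons follow geodesics of the moduli space, as Stuart proved for vortices [2]. An excited mode adds a potential proportional to its frequency. This is a classical fact for constrained mechanical systems [3], and it was derived for vortices within a collective coordinate model in [4].

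A *spectral wall* is a point of the moduli space where the mode reaches the continuum [5]. Depending on the amplitude of the mode, the soliton turns back, stalls at the wall, or passes. Simulations give a critical amplitude roughly proportional to the velocity [5,6]. The collective coordinate description, however, becomes singular at the wall, because the mode ceases to be normalizable [5].

Campos, Mohammadi, Queiruga, Wereszczynski and Zakrzewski [7] found numerically that an excited fermion also produces a wall. For $v=0.01$ they obtained a critical back-reaction parameter $\beta_{cr}\simeq44.8$, a critical shape mode amplitude $A_{cr}\simeq0.0207$ without back-reaction, and a curve $A_{cr}(\beta)$ when both fields are excited. They concluded that an excited fermion is always reflected by the wall, while a zero-mode fermion stays bound to the kink. Fermion transitions and emission caused by the wobbling of an isolated kink were studied in [8,9].

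Here we derive the slow dynamics of the model of [7] from its full nonlinear field equations, with a proof that remains valid across the wall. We obtain the critical curve
$$
\Big(\frac{A}{A_*}\Big)^2+j\Big(\frac{\beta_*}{\beta}\Big)^2=1,\qquad 
A_*=v\sqrt{2+\frac4{\sqrt3}},\qquad \beta_*=\frac{\sqrt{3(2-\sqrt3)}}{2v},\tag{1.1}
$$
where $j=0,\pm1$ labels the initial fermion level. We also find that the usual adiabatic picture, with one invariant for each mode, fails in this model. Supersymmetry keeps the shape mode resonant with the fermion level spacing, so the level populations change by a finite amount however slow the collision is. We compute this change exactly. Both conclusions of [7] about the fermion then need to be modified when the kink wobbles. We know of no earlier derivation of (1.1) or of this transport mechanism.

## II. The model in first-order form

Let $\mu=1+\sigma$, where $\sigma=\alpha\,\mathrm{sech}^2x$ and $\alpha\ge1$. The simulations of [7] use $\alpha=3$. The field equations are
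$$
\phi_{tt}=\phi_{xx}+2\mu^2\phi(1-\phi^2)+\mu_x(1-\phi^2)+\beta^{-2}\mu\,\bar\psi\psi,\qquad 
i\gamma^\nu\partial_\nu\psi+2\mu\phi\,\psi=0,\tag{2.1}
$$
with $\gamma^0=\sigma_2$ and $\gamma^1=i\sigma_3$. As in [7], $\psi$ is a c-number Dirac spinor with $\|\psi\|=1$, and the Dirac sea is neglected. Unlabelled norms and the brackets $\langle\cdot,\cdot\rangle$ refer to $L^2(\mathbb R)$.

Define
$$
B=\phi_x+\mu(1-\phi^2),\qquad L_\phi=\partial_x-2\mu\phi,\qquad 
D_\phi=\begin{pmatrix}0&-L_\phi^\dagger\\ L_\phi&0\end{pmatrix}.
$$
Then $B_t=L_\phi\phi_t$, and (2.1) reads
$$
\phi_{tt}=-L_\phi^\dagger B+2\beta^{-2}\mu\,\mathrm{Im}(\psi_1^*\psi_2),\qquad \psi_t=D_\phi\psi .
$$
We introduce a small parameter $\varepsilon$, later identified with $v$, and set
$$
Y=\varepsilon^{-1}(\phi_t,B),\qquad \xi=(\varepsilon\beta)^{-1}\psi .
$$
These fields satisfy exactly
$$
Y_t=D_\phi Y+\varepsilon F,\qquad \xi_t=D_\phi\xi,\qquad F=\big(2\mu\,\mathrm{Im}(\xi_1^*\xi_2),\,0\big).\tag{2.2}
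$$
The same skew-adjoint operator governs both fields. This is the familiar action of supersymmetry, and it allows us to treat them together.

The BPS antikinks, which solve $B=0$, are
$$
\phi=-\tanh z,\qquad z=y(x)-y(X),\qquad y(x)=x+\alpha\tanh x .
$$
We label them as $\phi_s$, where $s\in\mathbb R$ is the arc length on the moduli space and increases with the position $X$. The zero mode $h=\partial_s\phi_s\propto\mathrm{sech}^2z$ then has unit norm. Since $1\le\mu\le1+\alpha$, the norm $\|\partial_sh\|$ is bounded. Far from the impurity, $ds/dX\to\sqrt{4/3}$. We write $L_s$ and $D_s$ for the operators at $\phi=\phi_s$.

## III. Spectral structure

The operators $H_-=L_s^\dagger L_s$ and $H_+=L_sL_s^\dagger$ have the form $-\partial_x^2+V_\pm$, with $V_\pm-4$ decaying exponentially. They have essential spectrum $[4,\infty)$, no eigenvalues in that interval, and the same nonzero eigenvalues. Only $H_-$ has a zero mode.

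First we count the modes. Since $L_s=\mu(\partial_z+2\tanh z)$ and $dx=dz/\mu$,
$$
\frac{\|L_s\eta\|^2}{\|\eta\|^2}=\frac{\int\mu\,|\eta_z+2\eta\tanh z|^2\,dz}{\int\mu^{-1}|\eta|^2\,dz}.
$$
As $\mu\ge1$, this is at least the quotient for the free kink, whose eigenvalues are $0$ and $3$. By the min-max principle, $H_-$ has at most one nonzero eigenvalue $\omega^2$, and $3\le\omega^2<4$.

Let $\Omega$ be the set of $s$ for which this eigenvalue exists. The min-max values are continuous in $s$, so $\Omega$ is open and $\omega\to2$ at its boundary. Using the two free modes as trial functions shows that $\Omega$ contains all large $|s|$, and that $\omega\to\sqrt3$ as $|s|\to\infty$.

Next we show that a wall exists. At $X=0$ we have $|z|\ge|x|$. Together with $|\mu_x|\le2\sigma$ and $\alpha\ge1$, this gives
$$
V_+-4=4(\mu^2-1)-2\mu^2\mathrm{sech}^2z+2\mu_x\tanh z\ \ge\ 2\mu\,(2\sigma-\mu\,\mathrm{sech}^2z)\ \ge\ 0 .
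$$
Hence there is no excited mode at $X=0$. We define the spectral wall $s_w$ as the smallest point outside $\Omega$. We let $[s_w,\bar s_w]$ be the largest interval starting there that does not meet $\Omega$. For $\alpha=3$, the spectrum computed in [7] identifies it with $|X|\le1.718$, but our proofs do not use this.

For $s<s_w$ we choose real normalized eigenfunctions, smooth in $s$, with
$$
L_sf=\omega g,\qquad L_s^\dagger g=\omega f .
$$
The shape mode is $f$. The fermion levels, of energies $j\omega$, are
$$
\psi^{(0)}=(h,0),\qquad \psi^{(\pm1)}=(f,\pm ig)/\sqrt2 .
$$
Because $\partial_sL_s=-2\mu h$, the Hellmann-Feynman formula gives
$$
\kappa:=\frac{d\omega}{ds}=-2\int\mu\,hfg\,dx .\tag{3.1}
$$
The same integral is the matrix element through which the shape mode couples $\psi^{(0)}$ to $\psi^{(\pm1)}$. It vanishes for an isolated kink, but not near the impurity.

Finally, we need the behavior close to the wall:
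$$
2-\omega(s)\le C(s_w-s)^2 .\tag{3.2}
$$
To prove it, put $k=\sqrt{4-\omega^2}\le1$. The Jost solutions of $H_-$ behave as $e^{-k|x|}$ at one end of the line. Their Volterra equations show that, on the corresponding half-line, they are bounded by $Ce^{-k|x|}$ and exceed $\frac12e^{-k|x|}$ for $|x|\ge R$. The constants $C$ and $R$ are uniform for $s$ near $s_w$.

The function $f$ is a multiple of each Jost solution, so $\|f\|=1$ forces $\|f\|_\infty^2\le Ck$. The same holds for $g$. Then (3.1) gives $|\kappa|\le Ck$, and $dk/ds=-\omega\kappa/k$ is bounded. Thus $k\le C(s_w-s)$, which implies (3.2).

## IV. Slow dynamics

### A. Reduced equations

We use the slow time $\tau=\varepsilon t$, with a prime for $d/d\tau$. The position $s$ of the antikink is defined by
$$
\phi=\phi_s+\varepsilon u,\qquad \langle u,h\rangle=0 .\tag{4.1}
$$
For $Z=Y$ or $Z=\xi$ we introduce the coordinates
$$
z_0=\langle h,Z_1\rangle,\qquad z_\perp=(z_1,z_2)=\big(\langle f,Z_1\rangle,\langle g,Z_2\rangle\big).
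$$
We call them $(p,b_1,b_2)\in\mathbb R^3$ for $Y$ and $c=(c_0,c_1,c_2)\in\mathbb C^3$ for $\xi$. The coordinates $p$ and $c_0$ make sense for every $s$. We also define the fermionic spin vector $S=\mathrm{Re}\,c\times\mathrm{Im}\,c$, that is,
$$
S_0=\mathrm{Im}(c_1^*c_2),\qquad S_1=\mathrm{Im}(c_2^*c_0),\qquad S_2=\mathrm{Im}(c_0^*c_1).
$$
Let $\mathcal R(\Phi)$ be the planar rotation by $\Phi=\varepsilon^{-1}\int_0^\tau\omega\,d\tau$. A hat denotes the rotating frame, $\hat z=\mathcal R(-\Phi)z_\perp$, and we set $a=\hat b/\sqrt\omega$.

**Theorem 1.** *Let $s_0<s_w$. Consider solutions of (2.1), labelled by $\varepsilon\to0$, such that*
$$
\|\phi(0)-\phi_{s_0}\|_{H^2}+\|\phi_t(0)\|_{H^1}+\beta^{-1}\|\psi(0)\|_{H^1}\le C\varepsilon ,
$$
*and such that the initial values of $p,b,c$ converge. For every $T$ and all small $\varepsilon$, the solution exists for $0\le\tau\le T$, and $u$ is bounded in $H^1$. Moreover:*

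*(a) The variables $(s,p,a,c_0,\hat c)$ converge to the solution of*
$$
s'=p,\qquad p'=-\kappa\Big(\tfrac12|a|^2+S_0\Big),\tag{4.2}
$$
$$
a'=\frac{\kappa}{2\sqrt\omega}\,\hat S,\qquad c_0'=-\frac{\kappa}{2\sqrt\omega}\,a\cdot\hat c,\qquad \hat c\,'=\frac{\kappa}{2\sqrt\omega}\,c_0\,a .\tag{4.3}
$$
*The convergence is uniform on every compact time interval on which this solution has $s<s_w$.*

*(b) Suppose this solution arrives at $s_w$ at a finite time with $p>0$. Then $s,p,c_0$ converge uniformly until the antikink reaches $\bar s_w$. Beyond $s_w$ their limits obey $s'=p$ and $p'=c_0'=0$. During this stage, $\xi-c_0\psi^{(0)}\to0$ in $L^2(d\tau\,dx)$ on bounded intervals of $x$.*

The hypothesis allows arbitrary initial radiation of size $\varepsilon$. The proof occupies the next three subsections. Its first step uses a modulation argument of the kind employed in [2].

### B. Uniform bounds

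The system (2.1) is locally well posed for $(\phi-\phi_{s_0},\phi_t,\psi)\in H^2\times H^1\times H^1$ by the usual contraction argument. Solutions continue as long as these norms are bounded.

Assume provisionally that $\varepsilon\|u\|_{H^1}\le\delta$, with $\delta$ small and fixed. Then the implicit function theorem defines $s$ through (4.1), and $\|\phi\|_\infty\le2$. Consequently $\|Z\|+\|D_\phi Z\|$ is equivalent to $\|Z\|_{H^1}$.

The operator $D_\phi$ is skew-adjoint, so $\|\xi\|$ is constant. Its derivative $\partial_\tau D_\phi$ is a multiplication operator bounded pointwise by $C|Y_1|$. Put $m=\|Y\|$ and $n=1+\|D_\phi\xi\|$. The inequality $\|\xi\|_\infty^2\le C\|\xi\|\,\|\xi\|_{H^1}$ and the energy estimates for (2.2) give
$$
m'\le C\sqrt n,\qquad n'\le Cm\sqrt n .
$$
Thus $m+\sqrt n$ grows at most exponentially in $\tau$. In the same way,
$$
\|D_\phi Y\|'\le C\big(m\|Y\|_\infty+n^2\big)\le C_T\big(1+\|D_\phi Y\|\big).
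$$
Hence $Y$ and $\xi$ are bounded in $H^1$ for $\tau\le T$, independently of $\varepsilon$.

Inserting (4.1) into $B$, we find
$$
Y_2=L_su-\varepsilon\mu u^2 .\tag{4.4}
$$
Section III gives $\|L_su\|\ge\sqrt3\|u\|$ for $u\perp h$. Therefore $\|u\|_{H^1}\le C\|L_su\|$, uniformly in $s$. For small $\delta$, (4.4) implies $\|u\|_{H^1}\le C\|Y_2\|\le C_T$. This improves the provisional assumption when $\varepsilon$ is small, and so proves existence and all the bounds up to time $T$.

Differentiating $\langle u,h\rangle=0$ gives $p=s'(1-\varepsilon\langle u,\partial_sh\rangle)$, so that
$$
s'=p+O(\varepsilon).\tag{4.5}
$$

### C. Radiation

Let $Q_s$ project on the continuous spectral subspace of $D_s$. It removes $(h,0)$ and, for $s\in\Omega$, also $(f,0)$ and $(0,g)$.

Suppose that, for $\tau_1\le\tau\le\tau_2$, the position $s$ stays in a compact interval $\Lambda$ lying either to the left of $s_w$ or inside $[s_w,\bar s_w]$. Let $w$ be the indicator function of a bounded interval of $x$. We claim that
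$$
\int_{\tau_1}^{\tau_2}\|wQ_sZ\|^2\,d\tau\to0\qquad(Z=Y,\ \xi).\tag{4.6}
$$

For fixed $s$, define
$$
\delta_\ell(s)=\sup_{\|(1-D_s)Z\|\le1}\ \frac1\ell\int_0^\ell\|w\,e^{tD_s}Q_sZ\|^2\,dt .
$$
The RAGE theorem [10] states that $\delta_\ell(s)\to0$ as $\ell\to\infty$ whenever $w(1-D_s)^{-1}$ is compact, as it is here. Each $\delta_\ell$ is continuous on $\Lambda$, since $e^{tD_s}$, $Q_s$ and $(1-D_s)^{-1}$ are norm continuous there. Splitting the integral in two shows that $\delta_{2\ell}\le\delta_\ell$. By Dini's theorem, $\sup_\Lambda\delta_\ell\to0$ along $\ell=2^i$.

Now divide the interval of $t$ into windows of length $\ell$. In a window starting at $t_0$, the operators $D_\phi-D_{s(t_0)}$ and $Q_s-Q_{s(t_0)}$ have norm at most $C_\ell\varepsilon$. Duhamel's formula gives
$$
Z(t)=e^{(t-t_0)D_{s(t_0)}}Z(t_0)+O_\ell(\varepsilon)\quad\text{in }L^2 .
$$
Summing over the windows bounds the integral in (4.6) by $C\sup_\Lambda\delta_\ell+C_\ell\varepsilon$. Taking $\varepsilon\to0$ and then $\ell\to\infty$ proves the claim.

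We need the same information about $u$. Let $L_s^{-1}=L_s^\dagger H_+^{-1}$, which maps $L^2$ boundedly into $H^1$. From (4.4),
$$
u=\frac{b_2}{\omega}f+L_s^{-1}(Q_sY)_2+O(\varepsilon),\tag{4.7}
$$
where the first term is absent in $[s_w,\bar s_w]$. The operators $wL_s^{-1}$ are compact and norm continuous in $s$. They are therefore approximated in norm, uniformly on $\Lambda$, by $wL_s^{-1}\tilde w$, with $\tilde w$ the indicator of a large interval. Hence the second term of (4.7) also decays locally in the sense of (4.6).

### D. Averaging

Projecting (2.2) on the modes gives the exact equations
$$
\begin{aligned}
z_0'&=s'\langle\partial_sh,Z_1\rangle+2\langle h,\mu uZ_2\rangle+\big[\langle h,F_1\rangle\big],\\
z_1'&=-\varepsilon^{-1}\omega z_2+s'\langle\partial_sf,Z_1\rangle+2\langle f,\mu uZ_2\rangle+\big[\langle f,F_1\rangle\big],\\
z_2'&=\varepsilon^{-1}\omega z_1+s'\langle\partial_sg,Z_2\rangle-2\langle g,\mu uZ_1\rangle .
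\end{aligned}\tag{4.8}
$$
The terms in square brackets occur only for $Z=Y$.

The first equation holds for all $s$. With (4.5), it shows that $s,p,c_0$ are Lipschitz in $\tau$, uniformly in $\varepsilon$. We pass to a subsequence on which they converge uniformly on $[0,T]$.

Consider a compact time interval $[0,\tau_1]$ on which the limit has $s<s_w$. In (4.8) we replace $Z$ by $(z_0h+z_1f,\ z_2g)$, $u$ by $b_2f/\omega$, and $s'$ by $p$. Apart from $O(\varepsilon)$ terms, each error is an integral of three factors:

- a mode function or its $s$-derivative, ranging over a compact subset of $L^2$;
- a uniformly bounded function;
- a remainder that is bounded in $L^2$ and decays locally by Section IV C.

Splitting the integral into a large bounded interval and its complement shows that these errors tend to zero in $L^1(d\tau)$.

After the replacement, $F_1=2\mu(fg\,S_0-hg\,S_1)$. Using (3.1), we obtain, up to these errors,
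$$
\begin{aligned}
z_0'&=\lambda_1pz_1-\frac\kappa\omega b_2z_2+\big[\lambda_3S_1-\kappa S_0\big],\\
z_1'&=-\frac\omega\varepsilon z_2-\lambda_1pz_0-\frac{\lambda_2}\omega b_2z_2+\big[\kappa S_1-\lambda_2S_0\big],\\
z_2'&=\frac\omega\varepsilon z_1+\frac\kappa\omega b_2z_0+\frac{\lambda_2}\omega b_2z_1 .
\end{aligned}\tag{4.9}
$$
Here $\lambda_1=\langle\partial_sh,f\rangle$, $\lambda_2=-2\int\mu f^2g\,dx$ and $\lambda_3=-2\int\mu h^2g\,dx$.

In the rotating frame the $1/\varepsilon$ terms cancel. The hatted variables are thus uniformly Lipschitz, and they converge along a further subsequence. The remaining terms of (4.9) are trigonometric polynomials in $\Phi$ with uniformly Lipschitz coefficients. Since $\Phi'=\omega/\varepsilon$ and $\omega\ge\sqrt3$, integration by parts shows that each nonzero harmonic contributes $O(\varepsilon)$ to a time integral.

All terms containing a $\lambda_i$ consist of odd harmonics and drop out. The averages of the others follow from
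$$
\overline{b_2z_2}=\tfrac12\hat b\cdot\hat z,\qquad 
\overline{\mathcal R(-\Phi)(0,b_2)}=\tfrac12\hat b,\qquad 
\overline{\mathcal R(-\Phi)(S_1,0)}=\tfrac12\hat S .
$$
The limit therefore satisfies
$$
z_0'=-\frac{\kappa}{2\omega}\,\hat b\cdot\hat z-\big[\kappa S_0\big],\qquad 
\hat z'=\frac{\kappa}{2\omega}\,z_0\hat b+\Big[\frac\kappa2\hat S\Big].
$$
Substituting $\hat b=\sqrt\omega\,a$ and $\omega'=\kappa p$ gives (4.2) and (4.3). These equations have smooth coefficients for $s<s_w$, so their solution is unique and the whole family converges. This proves (a).

For (b), recall that the limits of $s,p,c_0$ are Lipschitz also at the wall. They therefore arrive with the values given by (a), and $p>0$ carries $s$ past $s_w$. Inside $(s_w,\bar s_w)$, the functions $u$, $Z_2$ and $Z_1-z_0h$ all decay locally. The first equation of (4.8) then gives
$$
z_0'=pz_0\langle\partial_sh,h\rangle=0 .
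$$
This fixes the limit uniquely up to $\bar s_w$. The last assertion of (b) follows from (4.6) and the uniform bounds. ∎

The divergent overlap integrals that obstruct the collective coordinate model [5] never enter this argument at the wall. Only the zero-mode coordinates are continued through it.

## V. Spectral wall and the fermionic resonance

### A. Motion of the antikink

Equations (4.3) rotate $c$ by a real rotation, so they rotate $S$ in the same way. We introduce the variable
$$
\vartheta=\int_0^\tau\frac{\kappa}{2\sqrt\omega}\,d\tau .
$$
The solution of (4.3) is obtained by evaluating at $\vartheta(\tau)$ the flow of an autonomous system, in which
$$
a_\vartheta=\hat S,\qquad (S_0)_\vartheta=-a\cdot\hat S,\qquad \hat S_\vartheta=S_0\,a .\tag{5.1}
$$
These are the resonant semiclassical Jaynes-Cummings equations [11], and $\vartheta$ plays the role of an interaction time. The bosonic action $\frac12|a|^2$ and the fermionic action $S_0$ are not separately conserved, but their sum is. We thus have two constants of motion,
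$$
I=\tfrac12|a|^2+S_0,\qquad E=\tfrac12p^2+I\omega(s).\tag{5.2}
$$

Now we take an incoming antikink with its shape mode excited and the fermion in level $j$:
$$
\phi=\phi_{s_0}+\varepsilon\frac{a_0}{\sqrt{\omega_0}}f,\qquad \phi_t=\varepsilon p_0h,\qquad \psi=\psi^{(j)} .\tag{5.3}
$$
Here $\omega_0=\omega(s_0)$, and $p_0>0$, $a_0\ge0$ and $\varepsilon\beta$ are fixed. Then
$$
I=\tfrac12a_0^2+N,\qquad N=\frac{j}{2\varepsilon^2\beta^2}.
$$
We define $I_{cr}=p_0^2/[2(2-\omega_0)]$, so that $E-2I=(2-\omega_0)(I_{cr}-I)$.

**Theorem 2.** *In the limit $\varepsilon\to0$, the solution with data (5.3) behaves as follows.*

*(i) If $I>I_{cr}$, the antikink does not go beyond the first point $s_t\in(s_0,s_w)$ with $I\omega(s_t)=E$. If $\kappa(s_t)\ne0$, which excludes only a null set of values of $E/I$, it returns to $s_0$ with $p=-p_0$.*

*(ii) If $I=I_{cr}$, it approaches $s_w$ as $\tau\to\infty$. For small $\varepsilon$, the field therefore stays in any given neighborhood of the wall for longer than any given multiple of $1/\varepsilon$.*

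*(iii) If $0\le I<I_{cr}$, it crosses the wall with $p=\sqrt{2(E-2I)}$ and keeps this value up to $\bar s_w$. The same holds for $I<0$ if $p_0^2>2|I|(\omega_0-\sqrt3)$, which is true for a sufficiently distant start.*

*Proof.* We combine Theorem 1 with $\frac12p^2=E-I\omega$. In case (i), the right-hand side vanishes before $\omega$ reaches $2$. A turning point with $\kappa\ne0$ is reached in finite time and reverses the motion. The exceptional values of $E/I$ are critical values of $\omega$, which form a null set by Sard's theorem.

In case (ii), (3.2) gives $0<p=\sqrt{2I(2-\omega)}\le C(s_w-s)$ near the wall, and $p>0$ everywhere before it. The wall is thus approached but not reached in finite time.

In case (iii), the bounds $\sqrt3\le\omega<2$ keep $p$ away from zero, and Theorem 1(b) applies. ∎

To compare with [7], we set $\varepsilon=v$ and, after the limit $v\to0$, move the starting point far from the impurity. Then
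$$
\omega_0\to\sqrt3,\qquad p_0^2\to\tfrac43,\qquad f\to\sqrt{\tfrac32}\,\tanh z\,\mathrm{sech}\,z .
$$
The perturbation $A\tanh z\,\mathrm{sech}\,z$ of [7] corresponds to $a_0^2=2A^2/(\sqrt3v^2)$. The Lorentz boost corrections used there do not change the limiting data. The condition $I=I_{cr}$ becomes
$$
\frac{A^2}{\sqrt3}+\frac{j}{2\beta^2}=\frac23\,(2+\sqrt3)\,v^2,\tag{5.4}
$$
which is (1.1). At $v=0.01$ it gives:

| Initial state | Eq. (5.4) | Simulations of [7] |
|---|---|---|
| Shape mode, no back-reaction | $A_*=0.02076$ | $A_{cr}\simeq0.0207$ |
| Fermion with $j=1$, $A=0$ | $\beta_*=44.83$ | $\beta_{cr}\simeq44.8$ |

For $j=1$, the full curve is $A_{cr}(\beta)=A_*\sqrt{1-\beta_*^2/\beta^2}$. A negative-energy fermion raises the critical amplitude instead, and by itself it does not stop a slow antikink arriving from far away.

### B. Fate of the fermion

Let $P=|\langle h,\psi_1\rangle|^2=\varepsilon^2\beta^2|c_0|^2$ be the fraction of the fermion number in the zero mode. By Theorem 1(b), its value at the wall is the fraction that travels on with the antikink. The remainder leaves every bounded region, in the time-averaged sense stated there.

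For the data (5.3), $a(0)=(0,a_0)$. Equations (4.3) are solved by $a=(0,\Theta_\vartheta)$, with $(c_0,\hat c)$ rotated through an angle $\Theta$ in the $(0,2)$ plane. The spin is then $(S_0,\hat S)=N(\cos\Theta,0,\sin\Theta)$, and (5.1) becomes a pendulum equation,
$$
\Theta_{\vartheta\vartheta}=N\sin\Theta,\qquad \Theta(0)=0,\qquad \Theta_\vartheta(0)=a_0 .\tag{5.5}
$$
Applying the rotation to the initial level gives
$$
P=\cos^2\Theta\quad(j=0),\qquad P=\tfrac12\sin^2\Theta\quad(j=\pm1).\tag{5.6}
$$

It remains to find the value of $\vartheta$ at the wall. For $I>0$, (5.2) lets us write
$$
p=\sqrt{2E}\cos\chi,\qquad \sqrt{I\omega}=\sqrt E\sin\chi,\qquad 0<\chi<\pi .
$$
The equation $p'=-I\kappa$ then gives $\chi'=\sqrt{2I}\,\vartheta'$. Between the start and the wall, $\chi$ changes by
$$
\Delta=\arcsin\sqrt{\frac{2I}{E}}-\arcsin\sqrt{\frac{\omega_0I}{E}} .\tag{5.7}
$$
The profile of the impurity has dropped out. This happens because the force and the resonant coupling are the same integral (3.1). Since $\omega_0<2$, $\Delta$ increases with $I/E$. As $I\uparrow I_{cr}$, it tends to $\Delta_*=\arccos\sqrt{\omega_0/2}<\pi/2$.

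**Theorem 3.** *Take the data (5.3) with $0<I<I_{cr}$, and let $r=N/I$. As $\varepsilon\to0$, the fraction carried through the wall tends to (5.6), with $\Theta$ determined as follows.*

*(i) If $j=\pm1$ and $a_0=0$, then $\Theta=0$ and $P=0$.*

*(ii) If $j=1$ and $a_0>0$, then*
$$
\int_0^\Theta\frac{d\theta}{\sqrt{1-r\cos\theta}}=\Delta,\tag{5.8}
$$
*and*
$$
0<\tfrac12\sin^2\!\big(\sqrt{1-r}\,\Delta\big)\le P\le\tfrac12\sin^2\!\big(\sqrt{1-r\cos\Delta}\,\Delta\big).\tag{5.9}
$$
*The supremum of $P$ over these data is $(2-\omega_0)/4$.*

*(iii) If $j=0$, then $\Theta=\Delta$. The fraction $\sin^2\Delta$ is lost at the wall, and it tends to $1-\omega_0/2$ as $I\uparrow I_{cr}$.*

*(iv) If $j=-1$ and $a_0>0$, then $\Theta$ is the solution of (5.5) at $\vartheta=\Delta/\sqrt{2I}$.*

*Proof.* Theorem 1 reduces the problem to (5.5), evaluated at $\vartheta=\Delta/\sqrt{2I}$. This gives (iv). In case (i), the pendulum starts at rest in an equilibrium.

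In the other two cases, the first integral $\Theta_\vartheta^2=2(I-N\cos\Theta)$ becomes $\Theta_\chi=\sqrt{1-r\cos\Theta}$, with $0\le r<1$. This yields (5.8), and also (iii) when $r=0$. Since $\Delta<\pi/2$, we have $0\le\Theta\le\Delta$ throughout. Hence
$$
\sqrt{1-r}\le\Theta_\chi\le\sqrt{1-r\cos\Delta},
$$
which proves (5.9). The supremum is approached as $r\to0$ and $\Delta\to\Delta_*$, where $\sin^2\Delta_*=1-\omega_0/2$. ∎

Case (i) agrees with the complete separation of the fermion from an unexcited antikink seen in [7]. Case (ii) shows that this separation is incomplete as soon as the antikink wobbles. For a distant start, up to $(2-\sqrt3)/4\approx6.7\%$ of the excited fermion crosses the wall. For example, take $v\beta=1$ and $A$ just below $A_{cr}(\beta)$. Then $r\approx0.201$ and $\Delta\approx0.375$, and (5.9) places $P$ between $5.4\%$ and $5.5\%$.

Case (iii) shows that the zero mode does not protect the fermion either. Near the critical amplitude, a fraction $1-\sqrt3/2\approx13.4\%$ is stripped off, although there is no back-reaction at all.

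This last case admits an independent check. For real $\psi$ we have $F=0$, so (2.2) conserves $\langle Y,\psi\rangle$ exactly, at every velocity. Initially it equals $p_0$. A fermion that remained in the zero mode would therefore force $p$ to be constant, which is impossible when the antikink slows down. In the slow limit, this conservation law reads $\cos(\chi-\Theta)=\cos\chi(0)$, in agreement with $\Theta=\chi-\chi(0)$.

A negative-energy fermion can be transmitted more efficiently. Choose $j=-1$ and $I=0$. The antikink then moves freely and reaches the wall at $\vartheta=(\sqrt2-\sqrt{\omega_0})/p_0$, while $\Theta_\vartheta^2=a_0^2\cos\Theta$. For
$$
a_0=\frac{p_0}{\sqrt2-\sqrt{\omega_0}}\int_0^{\pi/2}\frac{d\theta}{\sqrt{\cos\theta}},
$$
the pendulum arrives at $\Theta=\pi/2$, and one half of the fermion passes through.

## VI. Conclusions

We have derived the fermionic spectral wall from the field equations in the limit of slow collisions. Reflection, stalling and passage are decided by one conserved quantity, the sum of the bosonic and fermionic actions. The resulting curve (1.1) accounts for the two critical values measured in [7].

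The two actions are exchanged resonantly on the way to the wall. As a result, the wall is a complete filter for an excited fermion when the shape mode is unexcited, but only a partial one for a positive-energy fermion on a wobbling kink. The transmitted fraction is given by (5.6)–(5.8). The form of $\sigma$ was needed only to prove that a wall exists. The same formulas hold for any smooth impurity $\sigma\ge0$ that decays exponentially together with its derivatives and produces a wall.

Our results have definite limits. They are statements about $v\to0$ on times of order $1/v$, and we have not obtained a rate of convergence. They do not determine the direction in which the released fermion number travels. They also stop at $\bar s_w$, where the mode can reappear. Reflection from that second wall was seen at finite velocity in a related bosonic model [5], and deciding whether it survives the slow limit requires control of the radiation near threshold. The fractions predicted by Theorem 3 could be tested with the numerical setup of [7].
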